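\documentclass[12pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\Fg}{\mathcal{F}_{g}}
\newcommand{\Fgn}{\mathcal{F}_{g,n}}
\newcommand{\Fgncpt}{\bar{\mathcal{F}}_{g,n}}
\newcommand{\G}{\Gamma}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title[Forms on universal $K3$ surfaces]
{A short proof of Ma's theorem on differential forms on universal $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ma described the holomorphic forms on smooth projective models of
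the moduli spaces of pointed $K3$ surfaces in terms of modular forms.
We give a simpler proof, which covers the lattice-polarized case.
The shape of the forms is forced by the absence of vector fields on the total space of the family,
and a single application of Fubini's theorem decides which of them extend to a compactification.
The vanishing in low degree comes from the Bogomolov--Sommese theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

Let $\Fg$ be the $19$-dimensional moduli space of $K3$ surfaces
with a primitive polarization of degree $2g-2$, where $g>2$,
and let $\Fgn$ parametrize such surfaces together with $n$ ordered points.
The period lattice is $L_{g}=2U\oplus 2E_{8}\oplus\langle 2-2g\rangle$,
and the modular group $\G_{g}$ consists of the elements of ${\rm O}^{+}(L_{g})$
which act trivially on $L_{g}^{\vee}/L_{g}$.
The purpose of this note is to give a simpler proof of the following theorem.

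\begin{theorem}[Ma \cite{Ma}]\label{thm: main}
For $g>2$ and any smooth projective model $\Fgncpt$ of $\Fgn$,
there is a natural $\mathfrak{S}_{n}$-equivariant isomorphism
\begin{equation*}
H^{0}(\Fgncpt,\Omega^{k})\simeq
\begin{cases}
0 & 0<k\leq 9, \\
M_{\wedge^{k},k}(\G_{g}) & 10\leq k\leq 18, \\
0 & k>19,\ k\in 2\Z, \\
S_{19+m}(\G_{g},\det)\otimes\C\mathcal{S}_{n,m} & k=19+2m,\ 0\leq m\leq n.
\end{cases}
\end{equation*}
\end{theorem}

We write $M_{\wedge^{k},k}$ for vector-valued modular forms of weight $(\wedge^{k},k)$,
and $S_{w}(\,\cdot\,,\det)$ for cusp forms of weight $w$ and character $\det$ (see \S\ref{ssec: modular}).
The set $\mathcal{S}_{n,m}=\mathfrak{S}_{n}/(\mathfrak{S}_{m}\times\mathfrak{S}_{n-m})$
is identified with the set of $m$-element subsets of $\{1,\dots,n\}$.
As in \cite{Ma}, the theorem is a special case of a statement on lattice-polarized families
(Theorem \ref{thm: lattice}), and it is this statement that we prove.

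The original proof has three parts.
The forms on the open variety are found from the holomorphic Leray spectral sequence,
by identifying its $E_{1}$ page with the Koszul complexes of
the variation of Hodge structure of $K3^{n}$ and computing an edge of $E_{2}$.
Next, by restriction to desingularized multisections,
extension to a compactification is reduced to the case of the base
and to the case of canonical forms, the latter being quoted from \cite{Ma1}, \cite{Ma2}.
Finally, the vanishing in low degree is quoted from \cite{Ma3}.
There it rests on Fourier--Jacobi expansions or on the classification of
unitary highest weight modules, according to the Witt index.

We replace these three parts as follows.
\begin{enumerate}
\item From a form which is not of the expected shape we produce
a nonzero form of degree one less than the dimension on a fiber power of a local family.
This is a vector field, and there are none.
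No spectral sequence or Koszul complex is needed.
\item One integral formula, \eqref{eqn: Fubini}, settles the extension problem in all degrees
and leads directly to the Petersson norm.
The theorem on canonical forms is obtained along the way.
\item For $k<19/2$, the quadratic form on the tangent bundle of the period domain turns a $k$-form
into a $(19-k)$-form with values in the inverse of a big line bundle.
If $k>0$, this vanishes by the Bogomolov--Sommese theorem.
\end{enumerate}

Several ingredients are taken from earlier work.
Counting the differentials which come from the base is the filtration used in \cite{Ma},
although we only look at the leading term of a form.
The comparison between the $L^{2}$ norm of a canonical form and the Petersson norm
is the method of \cite{Ma1}, \cite{Ma2}.
What we add to it is a weight which isolates one K\"unneth component.
The duality in (3) is standard, and appears for instance in \cite[\S 2.1]{HM}.
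Like the original proof, ours uses Pommerening's extension theorem
and the $L^{2}$ criterion for cusp forms.
These and the other quoted results, none of which involves $K3$ surfaces,
are stated in \S\ref{ssec: modular}.

Steps (1), (2), (3) are carried out in
\S\ref{ssec: vector field}, \S\ref{ssec: extension}, \S\ref{ssec: modular} respectively.

\section{Proof}

\subsection{Vector fields}\label{ssec: vector field}

Let $\pi\colon X\to B$ be a smooth proper family of $K3$ surfaces
over a connected complex manifold of dimension $d$, subject to the following.

\begin{condition}\label{cond}
The Kodaira--Spencer map $T_{b}B\to H^{1}(X_{b},T_{X_{b}})$ is injective at each $b\in B$.
\end{condition}

This holds when the period map is an immersion,
because the differential of the period map factors through the Kodaira--Spencer map.

Let $\pi_{n}\colon X_{n}\to B$ be the $n$-th fiber power of $X$, with $X_{0}=B$,
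and let $p_{i}\colon X_{n}\to X$ be the projections.
A form on $B$ and its pullback are denoted by the same letter.
We put $\lambda=\pi_{\ast}K_{X/B}$, and $\eta$ always stands for a local generator of this line bundle.
For $\sigma\subset\{1,\dots,n\}$ we have the relative form
\begin{equation*}
\eta_{\sigma}=\bigwedge_{i\in\sigma}p_{i}^{\ast}\eta ,
\end{equation*}
which does not depend on the order of the factors.
A $K3$ surface has no holomorphic $1$-form, so by the K\"unneth formula
the $\eta_{\sigma}$ give a basis of the holomorphic forms on each fiber $X_{b}^{n}$.

\begin{proposition}\label{prop: open}
Assume Condition \ref{cond} and put $l=\min(k,d)$.
If $k-l$ is odd, then $H^{0}(X_{n},\Omega^{k})=0$.
If $k=l+2m$, we have an $\mathfrak{S}_{n}$-equivariant isomorphism
\begin{equation}\label{eqn: open}
\bigoplus_{|\sigma|=m}H^{0}(B,\Omega^{l}\otimes\lambda^{m})\to H^{0}(X_{n},\Omega^{k}),
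\qquad
(\alpha_{\sigma}\otimes\eta^{m})_{\sigma}\mapsto\sum_{\sigma}\alpha_{\sigma}\wedge\eta_{\sigma}.
\end{equation}
\end{proposition}

The product $\alpha_{\sigma}\wedge\eta_{\sigma}$ is a well-defined form on $X_{n}$.
Indeed, either $m=0$ and $\eta_{\sigma}=1$,
or $\alpha_{\sigma}$ has top degree on $B$ and so kills the ambiguity
in lifting $\eta_{\sigma}$ locally to an absolute form.
The proof uses the following standard observation.

\begin{lemma}\label{lem: vector field}
For $j\geq 1$ and $U\subset B$ open, every holomorphic vector field on $X_{j}|_{U}$ is zero.
\end{lemma}

\begin{proof}
On a fiber $S=X_{b}$ we have the exact sequence
\begin{equation*}
0\to T_{S}\to T_{X}|_{S}\to T_{b}B\otimes\mathcal{O}_{S}\to 0 .
\end{equation*}
Its connecting map is injective by Condition \ref{cond},
and $H^{0}(T_{S})\simeq H^{0}(\Omega_{S}^{1})=0$.
Hence $H^{0}(T_{X}|_{S})=0$.
Therefore $\bigoplus_{i}p_{i}^{\ast}T_{X}$ has no nonzero section over $S^{j}$,
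and neither does its subbundle $T_{X_{j}}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: open}]
The map \eqref{eqn: open} is injective and equivariant,
since the $\eta_{\sigma}$ are linearly independent and are permuted by $\mathfrak{S}_{n}$.

Let $\omega\ne 0$ be a holomorphic $k$-form on $X_{n}$.
Expand it in local coordinates which include coordinates $t_{1},\dots,t_{d}$ of $B$,
and let $r\leq l$ be the least number of factors $dt_{a}$ occurring in a nonzero term.
The terms with exactly $r$ such factors define, independently of the coordinates,
a nonzero section of $\pi_{n}^{\ast}\Omega_{B}^{r}\otimes\Omega_{X_{n}/B}^{k-r}$.
We call it the leading term of $\omega$.
Looking at the fibers, we see that $k-r=2j$ is even
and that, locally on $B$, the leading term is
\begin{equation*}
\sum_{|\sigma|=j}\alpha_{\sigma}\otimes\eta_{\sigma}
\end{equation*}
with holomorphic $r$-forms $\alpha_{\sigma}$ on the base.
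No term of a $k$-form has more than $l$ factors $dt_{a}$.
So if $r=l$, then $\omega$ is equal to its leading term and we are done.

Suppose that $r<l$, that is, $r<d$ and $j\geq 1$.
Choose $\sigma$ and a small coordinate neighborhood $U\subset B$
on which $\eta$ is defined, $\alpha_{\sigma}\ne 0$, and $\pi$ has a section $s$.
Let $dt_{I}$ be a monomial occurring in $\alpha_{\sigma}$,
and let $\beta$ be the product of all but one of the $dt_{a}$ with $a\notin I$.
Then $\beta\wedge\alpha_{\sigma}$ is a nonzero $(d-1)$-form.
Let
\begin{equation*}
\iota\colon X_{j}|_{U}\to X_{n}|_{U}
\end{equation*}
be the map over $U$ which puts the $j$ given points in the positions $\sigma$
and the value of $s$ in all other positions.
If $|\tau|=j$ and $\tau\ne\sigma$, the relative form $\iota^{\ast}\eta_{\tau}$ is zero,
because $p_{i}\circ\iota$ is constant on the fibers for $i\in\tau\setminus\sigma$.
Hence $\beta\wedge\iota^{\ast}\omega$ has the nonzero leading term
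$(\beta\wedge\alpha_{\sigma})\otimes\eta_{\{1,\dots,j\}}$.

Thus $X_{j}|_{U}$, which has dimension $d+2j$, carries a nonzero holomorphic form of degree $d+2j-1$.
Contraction with the nowhere vanishing canonical form
$dt_{1}\wedge\dots\wedge dt_{d}\wedge\eta_{\{1,\dots,j\}}$
identifies vector fields with forms of this degree.
This contradicts Lemma \ref{lem: vector field}.
\end{proof}

\subsection{Extension and square integrability}\label{ssec: extension}

We use the usual $L^{2}$ criterion.
Let $V$ be a dense Zariski open set of a smooth projective variety $\bar{V}$ with K\"ahler form $\theta$.
A holomorphic $p$-form $\alpha$ on $V$ extends to $\bar{V}$ if and only if
\begin{equation}\label{eqn: L2}
\int_{V}c_{p}\,\alpha\wedge\bar{\alpha}\wedge\theta^{\dim V-p}<\infty,
\qquad c_{p}=(\sqrt{-1})^{p^{2}}.
\end{equation}
Indeed, the integrand is a positive constant times $|\alpha|_{\theta}^{2}\,\theta^{\dim V}$,
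and a locally square integrable holomorphic function extends across a proper analytic subset.

We keep Condition \ref{cond}, and assume from now on that
$B$ is quasi-projective and $\pi$ is a projective morphism.
Let $\bar{B}$ and $\bar{X}_{n}$ be smooth projective compactifications,
and fix a K\"ahler form $\theta$ on $\bar{B}$.
Let $k=l+2m$ with $l=\min(k,d)$.
For $f\in H^{0}(B,\Omega^{l}\otimes\lambda^{m})$, written locally as $\alpha\otimes\eta^{m}$, we put
\begin{equation*}
\|f\|^{2}=\int_{B}|\eta|^{2m}\,c_{l}\,\alpha\wedge\bar{\alpha}\wedge\theta^{d-l},
\qquad\text{where}\quad
|\eta|^{2}(b)=\int_{X_{b}}\eta\wedge\bar{\eta}.
\end{equation*}

\begin{proposition}\label{prop: extension}
Let $\omega$ be the image of $(f_{\sigma})_{\sigma}$ under \eqref{eqn: open}.
Then $\omega$ extends holomorphically to $\bar{X}_{n}$
if and only if $\|f_{\sigma}\|<\infty$ for every $\sigma$.
\end{proposition}

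\begin{proof}
Write $f_{\sigma}=\alpha_{\sigma}\otimes\eta^{m}$ locally, and suppose first that the norms are finite.
The summand $\alpha_{\sigma}\wedge\eta_{\sigma}$ of $\omega$ is the pullback of
$\alpha_{\sigma}\wedge\eta_{\{1,\dots,m\}}$ by the projection $X_{n}\to X_{m}$ to the factors in $\sigma$.
The latter is a form on $B$ if $m=0$, and a canonical form on $X_{m}$ if $m>0$.
In both cases its integral \eqref{eqn: L2} equals $\|f_{\sigma}\|^{2}$, so it extends to $\bar{X}_{m}$.
Holomorphic forms pull back under rational maps of smooth projective varieties,
so $\omega$ extends to $\bar{X}_{n}$.

For the converse, embed $X$ in some $\proj^{N}$.
Let $\kappa$ be the Fubini--Study form and $e=\int_{X_{b}}\kappa^{2}>0$ the degree of the fibers.
The choice of $\bar{X}_{n}$ does not matter, and we take
a resolution of the closure of $X_{n}$ in $\bar{B}\times(\proj^{N})^{n}$.
Then $\theta$ and
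\begin{equation*}
\kappa_{\sigma}=\bigwedge_{i\notin\sigma}p_{i}^{\ast}\kappa^{2}
\end{equation*}
are smooth forms on $\bar{X}_{n}$.
We claim that
\begin{equation}\label{eqn: Fubini}
\int_{X_{n}}c_{l}\,\omega\wedge\bar{\omega}\wedge\theta^{d-l}\wedge\kappa_{\sigma}
=e^{n-m}\,\|f_{\sigma}\|^{2}.
\end{equation}
The integrand is
\begin{equation*}
\sum_{|\tau|=|\tau'|=m}
(c_{l}\,\alpha_{\tau}\wedge\bar{\alpha}_{\tau'}\wedge\theta^{d-l})\wedge
(\eta_{\tau}\wedge\bar{\eta}_{\tau'}\wedge\kappa_{\sigma}).
\end{equation*}
The first factor has top degree on $B$, so only the restriction of the second to the fibers matters.
On a surface we have $\eta\wedge\kappa^{2}=\bar{\eta}\wedge\kappa^{2}=0$.
Hence this restriction vanishes unless $\tau=\tau'=\sigma$,
in which case it is a volume form of total mass $|\eta|^{2m}e^{n-m}$.
Fubini's theorem for nonnegative integrands now gives \eqref{eqn: Fubini}.
If $\omega$ extends, the left side of \eqref{eqn: Fubini} is
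the integral of a smooth form on the compact manifold $\bar{X}_{n}$, and so is finite.
\end{proof}

\subsection{Modular forms}\label{ssec: modular}

Let $L$ be a primitive sublattice of the $K3$ lattice of signature $(2,d)$ with $d\geq 3$.
Its period domain $\D$ is one of the two components of
\begin{equation*}
\{\,[v]\in\proj L_{\C}\mid (v,v)=0,\ (v,\bar{v})>0\,\}.
\end{equation*}
Let $\LL=\mathcal{O}(-1)|_{\D}$, with the invariant metric $(v,\bar{v})$, and let $\E=\LL^{\perp}/\LL$.
The tangent bundle of the quadric is $\LL^{-1}\otimes\E$.
The quadratic form makes $\E$ self-dual, and $\wedge^{d}\E$ is the trivial bundle twisted by $\det$.
Thus we have ${\rm O}^{+}(L_{\R})$-equivariant isomorphisms
\begin{equation}\label{eqn: Omega}
\Omega_{\D}^{k}\simeq\wedge^{k}\E\otimes\LL^{k},
\qquad
K_{\D}\simeq\LL^{d}\otimes\det .
\end{equation}

Let $\G<{\rm O}^{+}(L)$ be a subgroup of finite index.
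By definition \cite{Ma3}, $M_{\wedge^{k},k}(\G)$ consists of
the $\G$-invariant holomorphic sections of $\wedge^{k}\E\otimes\LL^{k}$,
that is, of the $\G$-invariant holomorphic $k$-forms on $\D$.
A modular form of weight $w$ and character $\det$ is a
$\G$-invariant holomorphic section of $\LL^{w}\otimes\det$,
and $S_{w}(\G,\det)$ consists of those vanishing at the cusps.
We quote four general results.

\begin{itemize}
\item[(A)] (Pommerening \cite{Pom})
For $k<d$, pullback identifies the holomorphic $k$-forms on a smooth projective model of $\G\backslash\D$
with the $\G$-invariant holomorphic $k$-forms on $\D$.

\item[(B)] (See \cite[Lemma 2.1]{Ma2}.)
A modular form $F$ of weight $w\geq d$ and character $\det$ is a cusp form if and only if
$\int_{\G\backslash\D}|F|^{2}\,{\rm vol}<\infty$,
where ${\rm vol}$ is the invariant volume form.

\item[(C)] (Mumford \cite[Theorem 3.1, Proposition 3.4]{Mu}; see also \cite[\S 4]{Ha}.)
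Let $\G'<\G$ be neat of finite index, and let $Y$ be a smooth projective toroidal compactification
of $\G'\backslash\D$ with simple normal crossing boundary $\Delta$.
The homogeneous vector bundles on $\D$ descend to $\G'\backslash\D$ and have canonical extensions to $Y$,
which are functorial and compatible with tensor operations.
The extension of $\Omega^{p}$ is $\Omega_{Y}^{p}(\log\Delta)$,
and the extension $\bar{\LL}$ of $\LL$ is big,
as a power of it comes from an ample bundle on the Baily--Borel compactification.

\item[(D)] (Bogomolov--Sommese; see \cite[Corollary 6.9]{EV}.)
If $Y$ is a smooth projective variety, $\Delta$ a simple normal crossing divisor and $A$ a big line bundle,
then $H^{0}(Y,\Omega_{Y}^{p}(\log\Delta)\otimes A^{-1})=0$ for $p<\dim Y$.
\end{itemize}

Let $\pi\colon X\to B$ be a smooth projective family of $K3$ surfaces,
with $B$ smooth, connected and quasi-projective.
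It is called \textit{lattice-polarized with period lattice} $L$ when $R^{2}\pi_{\ast}\Z$ contains
a local system of hyperbolic sublattices of the N\'eron--Severi lattices
whose orthogonal complements are isometric to $L$.
If $\G$ contains the monodromy group of these complements,
the periods define an algebraic morphism $\mathcal{P}\colon B\to\G\backslash\D$.

\begin{theorem}[Ma \cite{Ma}]\label{thm: lattice}
Let $X\to B$ be such a family, with $d\geq 3$.
Assume that $\mathcal{P}$ is birational and that $-{\rm id}\notin\G$.
Then there is a natural $\mathfrak{S}_{n}$-equivariant isomorphism
\begin{equation*}
H^{0}(\bar{X}_{n},\Omega^{k})\simeq
\begin{cases}
0 & 0<k<d/2, \\
M_{\wedge^{k},k}(\G) & d/2\leq k<d, \\
0 & k>d,\ k-d\notin 2\Z, \\
S_{d+m}(\G,\det)\otimes\C\mathcal{S}_{n,m} & k=d+2m,\ 0\leq m\leq n.
\end{cases}
\end{equation*}
\end{theorem}

\begin{proof}
Since $-{\rm id}\notin\G$, the action of $\G$ on $\D$ is faithful.
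After shrinking $B$, we may therefore identify it by $\mathcal{P}$ with $\G\backslash\D'$,
where $\D'\subset\D$ is the complement of a proper analytic subset and $\G$ acts freely on $\D'$.
Then Condition \ref{cond} holds, and the third case is contained in Proposition \ref{prop: open}.

Let $k=d+2m$.
Taking the cohomology class of a $2$-form identifies $\lambda$ with the quotient of $\LL|_{\D'}$ by $\G$,
and $|\eta|^{2}$ with the invariant metric.
So by \eqref{eqn: Omega}, the sections $f$ of $K_{B}\otimes\lambda^{m}$ correspond to
the $\G$-invariant sections $F$ of $\LL^{d+m}\otimes\det$ over $\D'$.
The integrand of $\|f\|^{2}$ is a constant multiple of $|F|^{2}\,{\rm vol}$,
because both are given by ${\rm O}^{+}(L_{\R})$-invariant Hermitian forms on this line bundle
with values in the volume forms, and $\D$ is homogeneous.
If $\|f\|<\infty$, then $F$ is locally square integrable on $\D$, and hence holomorphic on all of $\D$.
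By (B), the sections of finite norm are thus exactly the elements of $S_{d+m}(\G,\det)$.
Propositions \ref{prop: open} and \ref{prop: extension} give
\begin{equation*}
H^{0}(\bar{X}_{n},\Omega^{d+2m})\simeq\bigoplus_{|\sigma|=m}S_{d+m}(\G,\det),
\end{equation*}
where $\mathfrak{S}_{n}$ acts by permuting the indices $\sigma$.
This is the fourth case.

Let $k<d$.
The same two propositions with $m=0$, followed by \eqref{eqn: L2} and (A), give
\begin{equation*}
H^{0}(\bar{X}_{n},\Omega^{k})\simeq H^{0}(\bar{B},\Omega^{k})\simeq M_{\wedge^{k},k}(\G).
\end{equation*}
This proves the second case.

Finally, let $0<k<d/2$.
Take $\G'$ and $(Y,\Delta)$ as in (C), with $\G'\subset{\rm SO}^{+}(L)$.
Equivariantly for ${\rm SO}^{+}(L_{\R})$ we have
$\wedge^{k}\E\simeq(\wedge^{d-k}\E)^{\vee}\simeq\wedge^{d-k}\E$.
By \eqref{eqn: Omega} and (C), this yields
\begin{equation*}
\Omega_{Y}^{k}(\log\Delta)\simeq\Omega_{Y}^{d-k}(\log\Delta)\otimes\bar{\LL}^{-(d-2k)}.
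\end{equation*}
Since $d-k<d$ and $d-2k>0$, this bundle has no nonzero section by (D).
Pullback by the dominant map $Y\dashrightarrow\bar{B}$ embeds $H^{0}(\bar{B},\Omega^{k})$
in its space of sections, so the first case follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
For $g>2$, the element $-{\rm id}$ acts nontrivially on $L_{g}^{\vee}/L_{g}\simeq\Z/(2g-2)$,
so it does not lie in $\G_{g}$.
By the Torelli theorem, $\Fg$ is birational to $\G_{g}\backslash\D$,
and its general member has no nontrivial polarized automorphism.
Hence there is a universal family $X\to B$ over a smooth Zariski open set of $\Fg$,
and $\Fgn$ is birational to $X_{n}$.
Apply Theorem \ref{thm: lattice} with $L=L_{g}$, $\G=\G_{g}$ and $d=19$.
\end{proof}

\end{document}
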